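\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\tO}{\tilde O}
\newcommand{\dkr}{d_{\rm KR}}
\newcommand{\unif}{\mu_{\rm unif}}

\title[Simultaneous equidistribution of word values]{On the simultaneous equidistribution of word values in symmetric groups}
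\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the asymptotic entropy of the joint values of $d$ words at random permutations. It follows that these values equidistribute in the Kantorovich--Rubinstein metric if and only if the words lie in no subgroup of rank less than $d$, which proves a conjecture of Alekseev, Schneider and Thom. If the words freely generate a strictly compressed subgroup, we show that, up to signs, equidistribution holds even in the $L^1$-metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F_r$ be the free group with basis $S$, and fix $w_1,\dots,w_d\in\F_r$. Substituting $r$ independent uniform elements of $S_n$ into these words produces a random element of $S_n^d$, whose distribution we call $\mu_n$. By a theorem of Puder and Parzanchevski \cite{PP}, $\mu_n$ equals the uniform measure $\unif$ for all $n$ exactly when the words are part of a basis. We ask when $\mu_n$ is uniform asymptotically.

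For one word, $L^1$-equidistribution on alternating groups was proved for the commutator in \cite{GS}, and it holds for products of two non-trivial words in disjoint variables, see \cite{LST}. Alekseev, Schneider and Thom \cite{AST} proved equidistribution in a weaker metric for every non-trivial word. Equip $S_n^d$ with the sum of the normalized Hamming metrics of its factors. The \emph{Kantorovich--Rubinstein distance} $\dkr(\mu,\nu)$ is the least expected distance in a coupling of $\mu$ and $\nu$.

These results use that the distribution of one word is determined by that of its cycle type. There is no such reduction for $d\geq2$, where the general results in the literature concern statistics such as the number of fixed points or of small invariant sets \cite{Ni,HP,Sh}. Conjecture~3 of \cite{AST} predicts that $\dkr(\mu_n,\unif)\to0$ unless the words lie in a subgroup of rank less than $d$. It is verified there for $(x,y^k)$, $(x,yxy^{-1})$ and the tuples derived from these by composition, and $(x,y^2xy^{-1})$ is named as the first open case.

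We prove this conjecture, and find the limit of the distance for every tuple. Put
$$H=\langle w_1,\dots,w_d\rangle,\qquad \rho=\rho(H)=\min\{\rk K\mid H\leq K\leq\F_r\}.$$
We write $\Ent$ for Shannon entropy and $\KL$ for relative entropy. Implied constants may depend on the words.

\begin{theorem}\label{thm:KR}
For all $w_1,\dots,w_d\in\F_r$ we have
$$\Ent(\mu_n)=\rho\ln n!+O(\sqrt n\ln^2n)\quad\text{and}\quad\lim_{n\to\infty}\dkr(\mu_n,\unif)=d-\rho.$$
If $\rho=d$, then $\dkr(\mu_n,\unif)=O(n^{-1/4}\ln n)$.
\end{theorem}

In particular, any two non-commuting words are simultaneously asymptotically equidistributed.

The condition $\rho=d$ does not suffice for the $L^1$-metric, as $(x,yxy^{-1})$ shows. However, its strict version does. Following \cite{JZ}, call $H$ \emph{strictly compressed} if every subgroup of $\F_r$ that properly contains $H$ has larger rank. Let $G_n\leq S_n^d$ be the group of tuples whose vector of signs lies in the image of the map $\{\pm1\}^r\to\{\pm1\}^d$ given by the words. It contains the support of $\mu_n$.

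\begin{theorem}\label{thm:TV}
If $H$ is strictly compressed of rank $d$, then $\Ent(\mu_n)=\ln|G_n|-o(1)$. Consequently, the $L^1$-distance between $\mu_n$ and the uniform measure on $G_n$ tends to zero.
\end{theorem}

Thus the system $w_1=\tau_1,\dots,w_d=\tau_d$ is exactly solvable for almost all $\tau\in G_n$, with asymptotically the expected number of solutions. The hypothesis can be checked on the finitely many quotients of the Stallings graph of $H$; it holds for $([x,y],[x,z])$, for example. For $d=1$ it says that the word is not a proper power. We do not know whether it is necessary when $d\geq2$.

The proofs regard the substituted permutations as a hidden structure, to be inferred from the word values. We compare $n$ with $n+1$, as in the scheme of Aizenman, Sims and Starr \cite{ASS}, and control correlations by revealing a few hidden points, a device from \cite{Mo,CKPZ}. This reduces the problem to an inequality for supermodular functions on a Stallings graph, a setting introduced by Shomroni \cite{Sh}.

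Section~\ref{sec:entropy} states this inequality and derives Theorem~\ref{thm:KR} from it. The inequality is proved in Section~\ref{sec:ineq} and Theorem~\ref{thm:TV} in Section~\ref{sec:TV}. Section~\ref{sec:constants} settles the two conjectures of \cite{AST} on words with constants: the first is false and the second is true.

\section{Entropy of random covers}\label{sec:entropy}

All graphs are directed and labelled by $S$, and no two edges with the same label share their initial vertex or their terminal vertex. Morphisms preserve labels. The edges of a product $\Gamma\times Z$ are the pairs of edges with equal labels. Permutations act on the right.

Let $\Gamma=(V,E)$ be any finite connected graph with a base vertex $o$ such that $\pi_1(\Gamma,o)=H$, see \cite{St}. Let $E_s$ be the set of edges labelled $s$ and $V_s$ the set of their initial vertices. For $A\subseteq V_s$, let $As$ be the corresponding set of terminal vertices. Call $\delta\colon2^V\to\mathbb R$ \emph{admissible} if it is supermodular, vanishes on sets with at most one element, and satisfies $\delta(A)=\delta(As)$ for all $s\in S$ and $A\subseteq V_s$. Such a function is non-negative and increasing. Its \emph{defect} is
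$$\df(\delta)=\delta(V)-\sum_{s\in S}\delta(V_s).$$

\begin{proposition}\label{prop:main}
Let $\delta$ be admissible.
\begin{enumerate}
\item[(a)] If $\delta(A\cup\{u\})-\delta(A)\leq\alpha$ for all $A$ and $u$, then $\df(\delta)\geq-(\rk H-\rho)\alpha$.
\item[(b)] If $H$ is strictly compressed, then $\df(\delta)\geq\delta(V)/|V|$.
\end{enumerate}
Moreover, some $\rho$ of the words $w_i$ generate a subgroup $H'$ with $\rho(H')=\rho$.
\end{proposition}

Let $\sigma_s$ $(s\in S)$ and $\pi_u$ $(u\in V)$ be independent uniform elements of $S_n$. Let $X$ be the graph on $[n]=\{1,\dots,n\}$ with edges $x\to x\sigma_s$. Let $Y$ be the cover $\Gamma\times X$ of $\Gamma$, with the fibre over $u$ renamed by $\pi_u$. We regard $Y$ as an element of $S_n^E$, so that $Y_e=\pi_u^{-1}\sigma_s\pi_v$ for an $s$-edge $e$ from $u$ to $v$. Let $f$ be the density of $Y$ with respect to the uniform measure, and $D_n$ its relative entropy.

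The coordinates of $Y$ along a spanning tree are uniform and independent of the monodromy $H\to S_n$ of $Y$. Together they determine $Y$, and the monodromy is distributed as the restriction of $\sigma$ to $H$. Hence
\begin{equation}\label{eq:D}
D_n=\rk(H)\ln n!-\Ent(\mu_n).
\end{equation}

For $x\in[n]$ and $A\subseteq V$ put $\xi_A(x)=(x\pi_u)_{u\in A}$, and let $\cI_{n,k}=(Y,\xi_V(1),\dots,\xi_V(k))$. With $x$ uniform and independent of $(\sigma,\pi)$, define
$$\delta_{n,k}(A)=|A|\ln n-\Ent(\xi_A(x)\mid\cI_{n,k}).$$
This function is admissible. Indeed, entropy is submodular, each of $x\pi_u$ and $x\sigma_s$ is uniform and independent of $(\sigma,\pi)$, and $\xi_A(x)$ and $\xi_{As}(x\sigma_s)$ determine each other given $Y$. Its increments are at most $\ln n$, and it increases with $k$. For independent uniform $x_1,\dots,x_j$ and $k+j\leq n$ we have
\begin{equation}\label{eq:chain}
\Ent\bigl(\xi_{A_1}(x_1),\dots,\xi_{A_j}(x_j)\mid\cI_{n,k}\bigr)\geq\sum_{i=1}^j\bigl(|A_i|\ln n-\delta_{n,k+j}(A_i)\bigr).
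\end{equation}
To see this, apply the chain rule, condition the $i$-th term also on $x_l$ and $\xi_V(x_l)$ for $l<i$, and use the symmetry between the vertices of $X$.

\begin{lemma}\label{lem:cavity}
For $k\geq0$ and $k+r\leq m<N$ we have
$$D_N\leq\sum_{n=m}^{N-1}\Bigl(\sum_{s\in S}\delta_{n,k+r}(V_s)-\delta_{n,k}(V)\Bigr)+O(m\ln^2N).$$
\end{lemma}

\begin{proof}
Start with the model on $n+1$ points. Put $\zeta=\xi_V(n+1)$ and $x_s=(n+1)\sigma_s^{-1}$. Erase $n+1$ from its cycle in each $\sigma_s$, and rename the remaining points of each fibre in an order-preserving way. This gives the model on $n$ points, and $\zeta$ and the $x_s\in[n+1]$ are uniform and independent of it and of each other. Let $\eta$ record, for each $s$ occurring in $\Gamma$, the tuple $\xi_{V_s}(x_s)$ of the smaller model, or a symbol $*$ if $x_s=n+1$.

The data $(\cI_{n+1,k},\zeta)$ and $(\cI_{n,k},\eta,\zeta)$ determine each other, because $\eta$ lists the edges of the smaller cover into which the new vertices are inserted. Therefore
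$$\Ent(\cI_{n+1,k})-\Ent(\cI_{n,k})=\Ent(\eta\mid\cI_{n,k})+|V|\ln(n+1)-\Ent(\zeta\mid\cI_{n+1,k}).$$
We bound the first term on the right by conditioning on whether all $x_s\leq n$ and using \eqref{eq:chain}. For the last term, conditioning on $x$ gives
$$\Ent(\xi_V(x)\mid\cI_{n+1,k})\geq\Bigl(1-\frac k{n+1}\Bigr)\Ent(\zeta\mid\cI_{n+1,k}).$$
So for $m\leq n<N$ the right-hand side is at least
$$|E|\ln(n+1)-\sum_s\delta_{n,k+r}(V_s)+\delta_{n+1,k}(V)-O\bigl((k+1)(\ln N)/n\bigr).$$
Now sum over $n$ and use $\Ent(\cI_{N,k})\leq|E|\ln N!-D_N+k|V|\ln N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KR}]
The word values are determined by the restriction of $\sigma$ to a subgroup of rank $\rho$. So $\mu_n$ is supported on at most $(n!)^\rho$ points, and $\Ent(\mu_n)\leq\rho\ln n!$. By Proposition~\ref{prop:main}(a), the summand in Lemma~\ref{lem:cavity} is at most
$$(\rk H-\rho)\ln n+\delta_{n,k+r}(V)-\delta_{n,k}(V).$$
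Take $m=\lceil\sqrt N\rceil+r$ and average over $0\leq k<\lceil\sqrt N\rceil$. The differences telescope, and $0\leq\delta_{n,k}(V)\leq|V|\ln n$. Thus $D_N\leq(\rk H-\rho)\ln N!+O(\sqrt N\ln^2N)$, and \eqref{eq:D} gives the entropy formula.

Next we use the standard inequality
\begin{equation}\label{eq:transport}
\dkr(\nu,\unif)\leq\sqrt{8d\KL(\nu\|\unif)/n}
\end{equation}
for probability measures on $S_n^d$, see \cite{Ma,BG}. Indeed, revealing the $dn$ values one at a time changes the conditional mean of a $1$-Lipschitz function $\varphi$ by at most $2/n$ per step. So $\ln\EE e^{t(\varphi-\EE\varphi)}\leq2dt^2/n$, whence $\int\varphi\,d\nu-\EE\varphi\leq\KL(\nu\|\unif)/t+2dt/n$ for $t>0$, and Kantorovich duality applies. This proves the assertion for $\rho=d$.

In general, this case applies to a subtuple of length $\rho$, by Proposition~\ref{prop:main}. Each further coordinate costs at most $1$, so the distance is at most $d-\rho+o(1)$. Conversely, a ball of radius $t$ has at most $2^{dn}n^{tn}$ points. For $t<d-\rho$, the $t$-neighbourhood of the support of $\mu_n$ therefore has uniform measure $o(1)$.
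\end{proof}

The following estimate is the starting point for Theorem~\ref{thm:TV}.

\begin{corollary}\label{cor:apriori}
Let $H$ be strictly compressed and $k_n=\min(n,\lceil2\ln^2n\rceil)$. Then $\sum_{n\leq N}\delta_{n,k_n}(V)=O(\ln^5N)$.
\end{corollary}

\begin{proof}
Put $m=\lceil\ln^3N\rceil$ and $U(k)=\sum_{n=m}^{N-1}\delta_{n,k}(V)=O(N\ln N)$. Since $D_N\geq0$, Lemma~\ref{lem:cavity} and Proposition~\ref{prop:main}(b) give
$$U(k)\leq(1-1/|V|)\,U(k+r)+O(\ln^5N)$$
for $k+r\leq m$. Iterating $\lceil\ln^2N\rceil$ times yields $U(k_N)=O(\ln^5N)$. The remaining terms contribute $O(m\ln N)$.
\end{proof}

\section{Proof of the main inequality (Proposition~\ref{prop:main})}\label{sec:ineq}

In terms of the polymatroid $h(A)=|A|\alpha-\delta(A)$, part (a) reads $h(V)-\sum_sh(V_s)\leq(1-\rho)\alpha$. The left-hand side is Shomroni's Euler characteristic, a relative of Bowen's $f$-invariant \cite{Bo}. Shomroni \cite{Sh} bounds it by $-\alpha$ for non-cyclic $H$, which gives the case $\rho=2$, and proves a related gap theorem for words that are not powers. Invariant orders are used in a similar spirit in \cite{Mi,LW}. The identities $p=\rho$ and $\bar H=H$ below are, in the language of $L^2$-invariants, theorems of Jaikin-Zapirain \cite{JZ}; our argument reproves them.

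Fix a bi-invariant total order on $\F_r$. The formal series over $\F_r$ with rational coefficients and well-ordered support form a division ring $\cD$, by the Malcev--Neumann theorem \cite{Ne}. A \emph{cocycle} is a map $\beta$ from $\F_r$ to a finite-dimensional left $\cD$-space with $\beta(gh)=\beta(g)+g\beta(h)$. Its zero set is a subgroup, whose left cosets are the fibres of $\beta$.

Let $T$ be the Cayley tree, with edges $g\to gs$. We call the components of $\Gamma\times T$ \emph{sheets}. Each projects bijectively onto a subtree of $T$, and sheets \emph{meet} if these subtrees have a common vertex. We identify the sheet containing $(o,g)$ with $gH$. For a vertex or edge $z$ of $T$, let $\Omega_z$ be the set of sheets over $z$. It is a copy of $V$ or of $V_s$, respectively. An intersection of subtrees is connected and $\delta(A)=\delta(As)$, so an admissible $\delta$ defines an $\F_r$-invariant function on the sets of sheets that meet.

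\begin{lemma}\label{lem:order}
Let $\beta$ be a cocycle which vanishes on $H$ and takes different values on any two distinct sheets that meet. Suppose that $\beta(g_1),\dots,\beta(g_q)$ are linearly independent, where $q\geq0$, and that each $g_iH$ meets $H$. Then every admissible $\delta$ satisfies
$$\df(\delta)\geq\delta(V)/|V|\quad\text{and}\quad\df(\delta)\geq\sum_{i=1}^q\delta(\{H,g_iH\}).$$
\end{lemma}

\begin{proof}
Extend the $\beta(g_i)$ to a basis, with $l$ elements. Vectors then become functions with well-ordered support on the lexicographically ordered set $I=\{1,\dots,l\}\times\F_r$. The group $\F_r$ acts freely on $I$ and preserves the order.

Let $y\in I$ and let $A$ be a set of sheets that meet. Let $P_{<y}(A)$ and $P_{\leq y}(A)$ be the partitions of $A$ according to the coordinates of $\beta$ at the places $<y$ and $\leq y$. Put
$$m_y(A)=\sum_{C\in P_{<y}(A)}\delta(C)-\sum_{C\in P_{\leq y}(A)}\delta(C).$$
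Adding a sheet $a$ to $A$ changes this by $[\delta(C\cup\{a\})-\delta(C)]-[\delta(C'\cup\{a\})-\delta(C')]$ for some $C'\subseteq C$. So $m_y$ is increasing and non-negative. We have $m_{gy}(gA)=m_y(A)$, since $\beta(ga)-\beta(ga')=g(\beta(a)-\beta(a'))$. As $y$ grows, the partition passes from the trivial one to the discrete one in fewer than $|V|$ steps. Hence $\delta(A)=\sum_ym_y(A)$, with fewer than $|V|$ non-zero terms. By invariance,
$$\df(\delta)=\sum_{i=1}^l\Bigl(\sum_{v\text{ vertex of }T}m_{(i,1)}(\Omega_v)-\sum_{e\text{ edge of }T}m_{(i,1)}(\Omega_e)\Bigr),$$
and all these sums are finite. Choose any root of $T$ and match each edge $e$ with its endpoint $v$ farther from the root. Then $\Omega_e\subseteq\Omega_v$, and the root is unmatched. Therefore
$$\df(\delta)\geq\sum_{i=1}^l\max_vm_{(i,1)}(\Omega_v).$$
One of the maxima is at least $\delta(V)/|V|$. For $i\leq q$, the $i$-th is at least $m_{(i,1)}(\{H,g_iH\})=\delta(\{H,g_iH\})$.
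\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\partial\colon\F_r\to\cD^S$ be the Fox derivative, that is, the cocycle sending $S$ to the standard basis. It is injective, since $g-1=\sum_s(\partial g)_s(s-1)$. Let $M$ be the span of $\partial H$ and $p=\dim M$. The derivatives of the generators of any subgroup containing $H$ span a space containing $M$. So $p\leq\rho$, and we may assume that $\partial w_1,\dots,\partial w_p$ is a basis of $M$.

Let $\beta$ be $\partial$ modulo $M$, and let $\bar H\geq H$ be its zero set. Let $\bar\Gamma$ be any finite connected subgraph of the Schreier graph $\bar H\backslash T$ which contains all edges at the base vertex and whose fundamental group $K$ contains $H$. Distinct sheets of $\bar\Gamma$ that meet lie in distinct cosets of $\bar H$, so Lemma~\ref{lem:order} applies to $\bar\Gamma$ and $\beta$. For the $g_i$ take $r-p$ elements of $S$ with independent images. The admissible function $A\mapsto\max(|A|-1,0)$ has defect $r-\rk K$, and the lemma gives $\rk K\leq p$. Hence $p=\rho$. The same identity for $H'=\langle w_1,\dots,w_p\rangle$ gives $\rho(H')=\rho$.

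If $H$ is strictly compressed, then $K=H$ for every choice of $\bar\Gamma$, so $\bar H=H$. Then $\Gamma$ is a subgraph of $\bar H\backslash T$, and the first inequality of the lemma is (b).

For (a), the function $h(A)=|A|\alpha-\delta(A)$ is increasing and submodular. View the universal cover of $\Gamma$ as a subtree of $T$. In it, choose a finite subtree $\Gamma'$ which contains $1,w_1,\dots,w_p$ and for which the projection $\psi\colon\Gamma'\to\Gamma$ is onto. The function $\delta'(A)=|A|\alpha-h(\psi(A))$ is admissible on $\Gamma'$, and
$$\df(\delta')=\alpha-h(V)+\sum_sh(V_s)=\df(\delta)+\alpha\rk H.$$
The sheets of $\Gamma'$ are its translates. The sheets $\Gamma'$ and $w_i\Gamma'$ meet over $w_i$, where they correspond to the vertices $w_i$ and $1$ of $\Gamma'$. Both of these map to $o$, so $\delta'$ takes the value $\alpha$ on this pair. The lemma, applied to $\Gamma'$, $\partial$ and $w_1,\dots,w_p$, gives $\df(\delta')\geq p\alpha=\rho\alpha$.
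\end{proof}

\section{Equidistribution in the $L^1$-metric}\label{sec:TV}

The errors of order $(\ln n)/n$ in the proof of Lemma~\ref{lem:cavity} are not summable, and effects of this size do occur when revealed vertices lie near short cycles or near each other. We therefore repeat the argument for vertices with embedded neighbourhoods. The main work is to show that the size of the neighbourhoods does not matter.

Throughout, $H$ is strictly compressed of rank $d\geq1$, $\Gamma$ is its Stallings graph, and $n$ is large. Adjoin a generator $t$ and apply the automorphism $s\mapsto st$ $(s\in S)$. This does not change $\mu_n$. Also, $H$ stays strictly compressed, since $K\cap\F_r$ is a free factor of $K$ for every $K\leq\F_r*\langle t\rangle$. The new Stallings graph maps to a graph on two vertices in which $t$ points one way and the other generators the opposite way. So we may assume that \emph{$\Gamma$ has no loops and its edges with the same label are disjoint}.

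The subgroup $H$ is malnormal. Indeed, if $H\cap gHg^{-1}\neq1$, then $w_1,\dots,w_d,g$ satisfy a relation, so $\langle H,g\rangle$ has rank at most $d$ and $g\in H$. Hence the off-diagonal components of $\Gamma\times\Gamma$ are trees, and there is $L_0$ such that
\begin{equation}\label{eq:mal}
\text{a reduced word of length $>L_0$ labels at most one path in $\Gamma$.}
\end{equation}
Write $\hat Z=\Gamma\times Z$. We say that a graph \emph{has $j$ cycles} if its first Betti number is $j$. If $Z$ has one cycle, then by \eqref{eq:mal} $\hat Z$ has at most one, and this maps bijectively onto the cycle of $Z$.

The symbol $\tO$ hides powers of $\ln n$. A sequence $\varepsilon_n$ is \emph{small} if $\sum_{n\leq N}|\varepsilon_n|=O(N^{1-\gamma})$ for some $\gamma>0$, and \emph{negligible} if $n\varepsilon_n$ is small. Smallness is preserved by sums, square roots and factors $\tO(1)$. Negligible sequences are summable. We write $a\doteq b$ if $a-b$ is negligible, and $a\lesssim b$ if $a\leq b$ up to a negligible error.

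\subsection{Marked subgraphs}

Below, $Z$ denotes a graph with at most $\ln^2n+O(1)$ components, and $\Delta$ a graph with $\tO(1)$ components and a morphism to $\Gamma$. All components have bounded size, and all estimates are uniform in these graphs.

Let $\cX(Z)$ be the set of pairs consisting of a graph $X\in S_n^r$ and an embedding of $Z$ in $X$. Let $\cY(\Delta)$ be the set of pairs consisting of a cover $Y\in S_n^E$ and an embedding of $\Delta$ in $Y$ over $\Gamma$. Counting gives
\begin{equation}\label{eq:count}
\frac{|\cX(Z)|}{(n!)^rn^{\chi(Z)}}=1+\tO(1/n),\qquad\frac{|\cY(\Delta)|}{(n!)^{|E|}n^{\chi(\Delta)}}=1+\tO(1/n).
\end{equation}
Let $\EE_\Delta$ be the uniform average over $\cY(\Delta)$, and write $\varphi\approx\varphi'$ if $\EE_\Delta|\varphi-\varphi'|$ is small. We regard $f=f(Y)$ as a function on every $\cY(\Delta)$. If $\Delta\subseteq\hat Z$, a uniform element of $\cX(Z)$ and uniform renamings $\pi_u$ produce a random element of $\cY(\Delta)$. Let $f_{Z,\Delta}$ be its density. Then $f_{Z,\Delta}\leq e^{\tO(1)}f$.

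An \emph{elementary extension} $Z_0$ of $Z$ adds one vertex, either isolated or joined to $Z$ by one edge. An \emph{extension} is a sequence of these. Let $Z_1,Z_2,\dots$ be the graphs obtained from $Z_0$ by identifying the new vertex with an old one, where this yields a graph in our sense. Then
\begin{equation}\label{eq:dec}
\cX(Z)=\cX(Z_0)\sqcup\cX(Z_1)\sqcup\cX(Z_2)\sqcup\cdots,
\end{equation}
with $\cX(Z)\times[n]$ on the left if the new vertex is isolated. Each part with $i\geq1$ has relative size $1/n+\tO(n^{-2})$. So if $\theta(\cdot)$ denotes the average of a given function on $\cX(Z)$ over these sets, then for every number $a$,
\begin{equation}\label{eq:step}
|\theta(Z_0)-\theta(Z)|\leq\tO(1/n)\max_{i\geq0}|\theta(Z_i)-a|.
\end{equation}
All of this holds equally for $\Delta$ and $\cY$. By \eqref{eq:count}, a relation $\approx$ persists when it is pulled back to an extension. When only isolated edges are added to $\Delta$, the converse holds too, since $Y$ has no loops and so all fibres of the forgetful map have nearly equal size.

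Let $Q(Y)$ be one plus the number of embedded cycles in $Y$ of length at most a sufficiently large constant. The number of fixed points of a non-trivial word in the $\sigma_s$ has bounded moments \cite{Ni}. Hence $\EE_\Delta[fQ^2]=O(1)$ for forests $\Delta$.

\begin{lemma}\label{lem:first}
Let $\Delta$ have at most one cycle. Then $\EE_\Delta f=1+\tO(1/n)$. For an extension $\Delta'$ of $\Delta$, the measure with density $f$ on $\cY(\Delta')$ projects to that on $\cY(\Delta)$, up to $\tO(1/n)$ in $L^1$. If $R$ is a cycle over $\Gamma$, then $f_{R,R}\approx f$.
\end{lemma}

\begin{proof}
An embedding in $\Gamma\times X$ gives a morphism to $X$. A tree has $n$ morphisms to $X$. For a connected graph with one cycle, their number has bounded moments. For a connected graph with two cycles it has mean $O(1/n)$, by \eqref{eq:count}, because the image has at least two cycles. Hence the mean of $f$ is $O(1)$ for every graph with at most two cycles. The second assertion now follows from \eqref{eq:dec}.

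The morphism to $X$ given by an embedding of $R$ in $\Gamma\times X$ is either injective or has an image with at least two cycles, by the remark after \eqref{eq:mal}. The second kind has expected number $O(1/n)$. So $\EE_R|f_{R,R}-f|=O(1/n)$. The first assertion follows, as $\Delta$ is an extension of a cycle or of the empty graph.
\end{proof}

In particular, for graphs with at most one cycle, the relation $f_{Z,\Delta}\approx f$ follows from the same relation for extensions of $Z$ and $\Delta$.

\subsection{Surgery}

A \emph{rematching} $\Delta'$ of $\Delta$ permutes, for each $e\in E$, the terminal vertices of the edges over $e$. It is \emph{even} if all these permutations are even, and a \emph{switch} if it is a single transposition. It induces a bijection $\cY(\Delta)\to\cY(\Delta')$, written $Y\mapsto Y'$. Rematchings $Z'$ of $Z$ are defined in the same way for each label. They induce rematchings of $\hat Z$, and
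\begin{equation}\label{eq:rematch}
f_{Z,\hat Z}=f_{Z',\hat Z'}\quad\text{under the induced bijection.}
\end{equation}

Let $\gamma_s\in S_n^E$ have independent uniform double transpositions (products of two disjoint transpositions) in the coordinates $E_s$, and trivial other coordinates. For uniform $Y$ and $p=1,2$, put
$$\mathcal E_p(n)=\sum_{s\in S}\EE\bigl|f(\gamma_sY)^{1/p}-f(Y)^{1/p}\bigr|^p.$$
Let $\alpha$ be a uniform $3$-cycle or a uniform double transposition in a single coordinate. Either is a product of two double transpositions, so $\alpha$ is distributed as a product of two suitably coupled copies of some $\gamma_s$. Hence
\begin{equation}\label{eq:single}
\EE\bigl|f(\alpha Y)^{1/p}-f(Y)^{1/p}\bigr|^p\leq2^p\mathcal E_p(n).
\end{equation}

\begin{lemma}\label{lem:surgery}
\begin{enumerate}
\item[(a)] If $Z$ has at most one cycle, then $f_{Z,\hat Z}\approx f$.
\item[(b)] If $\Delta'$ is an even rematching of $\Delta$ and both have at most one cycle, then $f(Y')\approx f(Y)$.
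\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: (a) for forests.} Root the components of $Z$ and send the roots to independent uniform vertices $x_i$ of $X$. Let $\Gamma^+$ be a neighbourhood of $\Gamma$ in $H\backslash T$ whose radius bounds the size of these components. It consists of $\Gamma$ with trees attached. So distinct components of $\hat Z$ lie in distinct components of $\Gamma^+\times Z$, and each of the latter contains a vertex over a root. Apply Corollary~\ref{cor:apriori}, \eqref{eq:chain} and Pinsker's inequality to $\Gamma^+$. Up to a small error in $L^1$, the positions of the components of $\hat Z$ are then uniform, independent, and independent of $Y$. By \eqref{eq:count}, the map $Z\to X$ is injective with probability $1-\tO(1/n)$. This gives the claim.

\emph{Step 2: (b) for forests.} Step~1 and \eqref{eq:rematch}, for four isolated $s$-edges, show that $\mathcal E_1(n)$ is small. By \eqref{eq:single} and \eqref{eq:count}, (b) therefore holds for two simultaneous switches over the same $e$ which involve four different components of a forest.

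In general, add an isolated spare edge for each edge of $\Delta$, and switch each edge with its spare. Then create the edges of $\Delta'$ one at a time by switches, and finally restore the spare edges by switches among themselves. As $\Delta$ and $\Delta'$ are forests, each of these $\tO(1)$ switches involves two different components of a forest. Their number over each $e$ is even. Accompany each by a switch of two further isolated edges reserved for $e$. These accompanying switches cancel in the end, and the triangle inequality applies.

\emph{Step 3: one cycle.} To \emph{open} a cycle, choose an edge on it and add three isolated edges of the same type. Then switch the chosen edge with the first, and the second with the third. This even rematching turns a graph with one cycle into a forest.

Let $Z$ have one cycle. By Lemma~\ref{lem:first} we may assume that it already contains the three isolated edges. Let $Z'$ be the opened graph. By \eqref{eq:rematch} and Step~1, $f_{Z,\hat Z}\approx f(Y')$. If $\hat Z$ is a forest, then Step~2 proves (a).

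Otherwise let $R$ be the cycle of $\hat Z$. Add three isolated edges to $\hat Z$, and let $Y^\circ$ be the result of opening $R$ with them. Step~2 gives $f(Y')\approx f(Y^\circ)$, so $f_{Z,\hat Z}\approx f(Y^\circ)$. Now $Y^\circ$ depends only on $Y$ and on the positions of $R$ and the three new edges. Forget all other positions, applying Lemma~\ref{lem:first} to the opened graphs on the right-hand side. We obtain $f_{R,R}\approx f(Y^\circ)$, and hence $f(Y)\approx f(Y^\circ)$. This proves (a).

Every cycle $R$ over $\Gamma$ occurs in this way, namely for $Z=R$. So opening a cycle always preserves $f$ up to $\approx$, and (b) reduces to Step~2.
\end{proof}

\subsection{The information carried by embedded trees}

Put $\Psi(t)=t\ln t-t+1\geq(\sqrt t-1)^2$ and
$$\Phi(Z,\Delta)=\EE_\Delta\bigl[f\,\Psi(f_{Z,\Delta}/f)\bigr]\geq0.$$
As $\Psi$ vanishes to second order at $1$, this quantity is insensitive to perturbations of order $1/n$, in the following sense.

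\begin{lemma}\label{lem:perturb}
Let $\nu$ be a measure of mass $O(1)$, let $0\leq u,u'\leq e^{\tO(1)}$, and let $\|u-1\|_1$ be small. Then $\int\Psi(u)\,d\nu$ is small. If moreover $n|u'-u|\leq a+b$ with $\|a\|_2=\tO(1)$ and $\|b\|_1$ small, then $\int\Psi(u')\,d\nu\doteq\int\Psi(u)\,d\nu$.
\end{lemma}

\begin{proof}
Integrating $\Psi'=\ln$, with the interval $[0,n^{-3}]$ treated separately, gives
$$|\Psi(u')-\Psi(u)|\leq\tO(1)\,|u'-u|\min(1,|u-1|+|u'-1|)+n^{-2}.$$
For the first claim take $u'=1$. For the second, the minimum has small $L^2$-norm, and the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{lemma}\label{lem:split}
If $Z$ is a forest and $\Delta\subseteq\hat Z$, then $\EE_\Delta[f_{Z,\Delta}\ln f_{Z,\Delta}]\doteq D_n+\Phi(Z,\Delta)$.
\end{lemma}

\begin{proof}
Let $\ell(Z)$ be the mean of $\ln f(Y)$ when $X$ is drawn from $\cX(Z)$. Thus $\ell(\emptyset)=D_n$. For every $Z$,
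\begin{equation}\label{eq:split}
\EE_\Delta[f_{Z,\Delta}\ln f_{Z,\Delta}]=\Phi(Z,\Delta)+\ell(Z)+1-\EE_\Delta f.
\end{equation}
For forests, Lemma~\ref{lem:first} and \eqref{eq:step} give $\EE_\Delta f\doteq1$. It remains to show $\ell(Z)\doteq D_n$.

First, $\ell(Z)=D_n+\tO(1)$ for every $Z$. Indeed, the edges of $Z$ can be inserted into a uniform $X$ by switches. This couples the two laws of $Y$ so that the covers differ in $\tO(1)$ edges, so their entropies differ by $\tO(1)$. The relative entropy of the new law with respect to the old one is $\tO(1)$ as well, because $f_{Z,\emptyset}\leq e^{\tO(1)}f$.

By \eqref{eq:step}, extensions therefore change $\ell$ by $\tO(1/n)$. In particular $\ell(Z)-D_n$ is small for forests. If $Z$ has one cycle, add three edges and open it. For $\Delta=\hat Z$, the opening preserves the left-hand side of \eqref{eq:split}, by \eqref{eq:rematch}. This side differs from $\ell$ by a small amount both before and after the opening, by Lemmas~\ref{lem:first}--\ref{lem:perturb}. So $\ell(Z)-D_n$ is small for graphs with one cycle too. A second application of \eqref{eq:step} finishes the proof.
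\end{proof}

Put $L=2L_0+1$. A \emph{window} $(B,A)$ consists of a subtree $B\subseteq T$ of bounded size and a set $A\subseteq\Omega_v$ for some $v\in B$, such that $|A|\leq1$ or $B$ contains the $L$-ball around $v$. A list of windows $(B_j,A_j)$ defines the forest $Z=\bigsqcup_jB_j$ and the union $\Delta$ of the components of $\hat Z$ given by the $A_j$.

\begin{lemma}\label{lem:window}
Up to a negligible error, $\Phi(Z,\Delta)$ depends only on the sets $A_j$, and does not change when a window with $|A_j|\leq1$ is omitted.
\end{lemma}

\begin{proof}
It suffices to treat an elementary extension $Z_0$ of $Z$ which enlarges one $B_j$, or which adds a window with one vertex and at most one sheet. Let $\Delta_0$ belong to the new list. By \eqref{eq:mal}, at most one component of $\Delta$ lies over any vertex of $Z$ of degree less than $2r$. So $\Delta_0$ is $\Delta$ or an elementary extension of it.

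With the notation of \eqref{eq:dec}, let $\Delta_i$ be the image of $\Delta_0$ in $\hat Z_i$. Call $i\geq1$ \emph{visible} if $\Delta_0\to\Delta_i$ is not injective. Since $\Delta$ is a union of components of $\hat Z$, the visible $\Delta_i$ are exactly the graphs other than $\Delta_0$ in the decomposition of $\cY(\Delta)$.

\emph{Claim.} Either $\hat Z_i$ is an extension of $\Delta_i$, or $i$ is invisible and $\hat Z_i$ is an extension of $\Delta_i\sqcup R$ for a cycle $R$.

This is clear if $i=0$ or the new vertex is isolated. Otherwise $Z_i$ is $Z$ with a new edge between vertices $z$ and $z'$, where $z$ is the vertex of attachment. Let $C$ and $C'$ be the components of $\Delta$ over $z$ and $z'$, if they exist. No other component of $\Delta$ touches a lift of the new edge.

Suppose that $C$ and $C'$ exist and are distinct. Then no component of $\hat Z$ lies over both $z$ and $z'$. This is obvious if $z$ and $z'$ are in different windows. If they are in the same window, with centre $v$, then $[v,z]$ has length at least $L$, and it shares at most $L_0$ edges with $[v,z']$, by \eqref{eq:mal}. So it shares more than $L_0$ edges with $[z',z]$. A component over both vertices would thus be $C$, forcing $C=C'$. Hence in this case $\hat Z_i$ is a forest, in which $C$ and $C'$ can only be connected through the new edge of $\Delta_i$. The claim follows.

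In the remaining cases, $\Delta_i$ meets each component of $\hat Z_i$ in a connected set. A cycle of $\hat Z_i$ is unique and uses exactly one lift of the new edge. This lift closes up a single component of $\hat Z$, which then touches no other lift. If that component belongs to $\Delta$, the cycle lies in $\Delta_i$. If not, the component is disjoint from $\Delta_i$, and $i$ is invisible, since otherwise $C=C'$ would yield a second cycle. This proves the claim.

By Lemmas~\ref{lem:surgery}(a) and \ref{lem:first}, we have $f_{Z_i,\Delta_i}\approx f$ in the first case of the claim. In the second, summing over the positions of $R$ gives $f_{Z_i,\Delta_i}\leq O(Q)f+b$, where $b\geq0$ has small mean.

For visible $i$, we have $f_{Z,\Delta}=(1+\tO(1/n))f_{Z_i,\Delta_i}$ on $\cY(\Delta_i)$. These parts have total weight $\tO(1/n)$, so by Lemma~\ref{lem:perturb} their contribution to $\Phi(Z,\Delta)$ is negligible. On $\cY(\Delta_0)$ we have
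$$f_{Z,\Delta}=(1+\tO(1/n))f_{Z_0,\Delta_0}+\sum_{i\geq1\text{ invisible}}O(1/n)f_{Z_i,\Delta_i}.$$
Apply Lemma~\ref{lem:perturb} to the measure with density $f$, with $u=f_{Z_0,\Delta_0}/f$, $u'=f_{Z,\Delta}/f$ and $a=\tO(Q)$. It gives $\Phi(Z,\Delta)\doteq\Phi(Z_0,\Delta_0)$.
\end{proof}

For $A_1,\dots,A_k\subseteq V=\Omega_1$, let $\Phi_n(A_1,\dots,A_k)$ be the value of $\Phi$ obtained with $L$-balls around $1$. By the lemma and translation, replacing an entry $A\subseteq V_s$ by $As$ changes it negligibly.

\begin{lemma}\label{lem:super}
As a function on the subsets of $V\times[k]$, $\Phi_n$ differs negligibly from a supermodular function.
\end{lemma}

\begin{proof}
Let $Z$ consist of $k$ balls of radius $L$. Let $\Delta_A$ belong to $A\subseteq V\times[k]$, and $\Delta$ to the full set. The morphisms $\Delta\to Y$ over $\Gamma$ are parametrized by $[n]^{V\times[k]}$. Let $\nu$ be the product of the law of $Y$ with the uniform measure on this set. Put $u=f_{Z,\Delta}/f$ on embeddings and $u=1$ elsewhere, and let $u_A$ be the conditional expectation of $u$ given $Y$ and the coordinates in $A$. The function $A\mapsto\int\Psi(u_A)\,d\nu$ is supermodular, by submodularity of entropy for each fixed $Y$.

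If the coordinates in $A$ do not embed $\Delta_A$, then $u_A=1$. If they do, a random choice of the other coordinates fails to embed $\Delta$ with probability $\tO(Q/n)$, so that
$$u_A=(1+\tO(1/n))f_{Z,\Delta_A}/f+\tO(Q/n).$$
Since $f_{Z,\Delta_A}\approx f$, Lemma~\ref{lem:perturb} gives $\int\Psi(u_A)\,d\nu\doteq\Phi(Z,\Delta_A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TV}}

Write $V^k$ for $k$ entries equal to $V$. Put $a_n(k)=\Phi_n(V^k)$ and $v_n(k)=a_n(k+1)-a_n(k)$, always with $k\leq\ln^2n+O(1)$. Then $a_n(0)=0$ and $0\leq a_n(k)\leq\tO(1)$.

\emph{Step 1: $D_n$ converges.} By Lemmas~\ref{lem:window} and \ref{lem:super}, the function $A\mapsto\Phi_n(V^k,A)-a_n(k)$ satisfies the finitely many linear conditions defining admissibility up to negligible errors. By Farkas' lemma, any linear inequality valid for all admissible functions is a fixed combination of these conditions. Hence $v_n(k)\gtrsim0$. With $\kappa=1/|V|$, supermodularity and Proposition~\ref{prop:main}(b) give
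\begin{equation}\label{eq:gain}
\Phi_n(V^k,(V_s)_{s\in S})-a_n(k)\lesssim\sum_s\bigl(\Phi_n(V^{k+r},V_s)-a_n(k+r)\bigr)\lesssim(1-\kappa)v_n(k+r).
\end{equation}

On $n+1$ points, take $k+1$ windows with all $A_j=V$, the last being the ball of radius $L+1$. Delete its centre and join $s^{-1}$ to $s$ by an $s$-edge for every $s$. This replaces the last window by $r$ windows: the $L$-neighbourhoods of an $s$-edge, with the sets $V_s$. Perform the same operation on $X$ and on $Y$, as in Lemma~\ref{lem:cavity}. It identifies the old space $\cX$ with the new one times $[n+1]$, and the old space $\cY$ with the new one times $[n+1]^V$. The deleted names are uniform and independent of the rest, so the densities $f_{Z,\Delta}$ correspond. Lemmas~\ref{lem:split} and \ref{lem:window}, together with \eqref{eq:gain}, yield
\begin{equation}\label{eq:rec}
D_{n+1}+a_{n+1}(k+1)\doteq D_n+\Phi_n(V^k,(V_s)_s)\lesssim D_n+a_n(k)+(1-\kappa)v_n(k+r).
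\end{equation}

Choose $0<\lambda<1$ with $\vartheta:=(1-\kappa)\lambda^{-r}<1$, and put
$$\bar a_n=\sum_{0\leq k\leq\ln^2n}(1-\lambda)\lambda^ka_n(k+1).$$
We average \eqref{eq:rec} with these weights. Truncation errors are negligible, as $\lambda^{\ln^2n}$ decays faster than any power of $n$. The averages of $a_n(k)$ and $v_n(k)$ are $\doteq\lambda\bar a_n$ and $\doteq(1-\lambda)\bar a_n$. Since $v_n\gtrsim0$, the average of $v_n(k+r)$ is $\lesssim\lambda^{-r}(1-\lambda)\bar a_n$. Therefore
$$D_{n+1}+\bar a_{n+1}\lesssim D_n+\bar a_n-(1-\vartheta)(1-\lambda)\bar a_n.$$
The errors are summable and $D_n,\bar a_n\geq0$. So $\sum_n\bar a_n<\infty$ and $D_n$ converges. In particular $\sum_na_n(4)<\infty$.

\emph{Step 2: $\mathcal E_2(n)$ is summable.} Fix $s$ and take four windows, each the $L$-neighbourhood of an $s$-edge with the set $V_s$. Switching the central edges in pairs gives an isomorphic pair $(Z,\Delta)$ and preserves $f_{Z,\Delta}$. Since $\Psi(t)\geq(\sqrt t-1)^2$, and $\Phi_n$ is increasing up to negligible errors by Lemmas~\ref{lem:window} and \ref{lem:super},
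$$\EE_\Delta\bigl(\sqrt{f(Y')}-\sqrt{f(Y)}\bigr)^2\leq4\Phi(Z,\Delta)\lesssim4a_n(4).$$
The forest $\Delta$ is an extension of the union of its central edges. For that union, the left-hand side is the $s$-th term of $\mathcal E_2(n)$. All graphs occurring in the intermediate decompositions have at most one cycle, both before and after the switches. On them the integrand, which is at most $|f(Y')-f(Y)|$, has small mean by Lemma~\ref{lem:surgery}(b). So \eqref{eq:step} gives $\mathcal E_2(n)\lesssim4r\,a_n(4)$.

\emph{Step 3: the limit.} The logarithmic Sobolev inequality for random transpositions \cite{DS,LY} states that
$$\EE\bigl[g^2\ln(g^2/\EE g^2)\bigr]\leq Cn\ln n\;\EE\bigl(g(t\tau)-g(\tau)\bigr)^2$$
for real functions $g$ on $S_n$, where $\tau$ is uniform and $t$ is a uniform transposition. Given $g$ on one coset of the alternating group ${\rm Alt}_n$, extend it to the other by $\tau\mapsto\EE_tg(t\tau)$. This yields the same inequality on the coset, with a product of two independent transpositions in place of $t$. Such a product is trivial, a $3$-cycle or a double transposition. Tensorize on each coset of ${\rm Alt}_n^E$ and use \eqref{eq:single}. With $\bar f$ the average of $f$ over the coset, we obtain
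$$\EE[f\ln(f/\bar f)]=O(n\ln n)\,\mathcal E_2(n).$$
The vector of signs of $Y$ is uniform on a subgroup of $\{\pm1\}^E$. By the argument for \eqref{eq:D}, its index is $[S_n^d:G_n]$, which does not depend on $n$. So the left-hand side equals
$$D_n-\ln[S_n^d:G_n]=\ln|G_n|-\Ent(\mu_n).$$
This converges by Step~1. The limit is zero by Step~2, since $\sum1/(n\ln n)$ diverges. Pinsker's inequality gives the assertion on the $L^1$-distance. \qed

\section{Words with constants}\label{sec:constants}

For $w\in S_n*\F_r$, let $\mu_w$ be the distribution of its values and $\Sigma(\mu_w)$ the average of $\mu_w$ under conjugation. The word is \emph{regular} if it is not conjugate to a constant and each constant of $w^2$ standing between a variable and its inverse is fixed point free. For regular words of bounded length, \cite[Theorem~1.2]{AST} gives $\dkr(\Sigma(\mu_w),\unif)\to0$. Conjecture~1 of \cite{AST} asks for $\dkr(\Sigma(\mu_w),\mu_w)\to0$. Torsion prevents this.

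\begin{example}
Let $n$ be even and $g$ a fixed point free involution. The word $w=xgx^{-1}g$ is regular and takes $(n-1)!!\leq\sqrt{n!}$ values. The count of balls in the proof of Theorem~\ref{thm:KR} gives $\dkr(\mu_w,\unif)\geq1/2-o(1)$. So the conjecture is false.
\end{example}

The conclusion does hold for one constant with few cycles. For such $g$ this covers the words $x^2gx$ and $x^2gx^{-1}$, which were left open in \cite{AST}.

\begin{corollary}
Let $w\in\F_r\setminus\langle x_1\rangle$, and let $g_n\in S_n$ have $o(n)$ cycles. Then $\dkr(\mu_{w(g_n,x_2,\dots,x_r)},\unif)\to0$.
\end{corollary}

\begin{proof}
Let $\varphi(g)$ be this distance for the constant $g$. It is a class function and is $|w|$-Lipschitz. The group $\langle x_1,w\rangle$ is non-abelian, so it has $\rho=2$. By Theorem~\ref{thm:KR}, the chain rule and \eqref{eq:transport}, the mean of $\varphi$ tends to zero. Permutations with $o(n)$ cycles are at distance $o(1)$ from an $n$-cycle, and a uniform permutation has $O(\ln n)$ cycles on average. Hence $\varphi(g_n)\to0$.
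\end{proof}

A word with constants is \emph{non-singular} if it remains non-trivial when the constants are deleted. Conjecture~2 of \cite{AST} has an elementary proof.

\begin{proposition}
If $w_n\in S_n*\F_r$ are non-singular of length at most $l$, then $\dkr(\Sigma(\mu_{w_n}),\unif)\to0$.
\end{proposition}

\begin{proof}
Fix $j\geq1$ and put $m=j(l+1)$. Measure distances in the graph of bounded degree on $[n]$ defined by the constants. Follow a point $z$ under $w_n^j$, revealing values of the variables and their inverses as they are needed. With probability $1-O_{j,l}(1/n)$, the point $z$ and the newly revealed values have mutual distances greater than $2m$. The trajectory then stays in the disjoint $m$-balls around these points, passes between them only along revealed edges, and these edges join the balls in a tree. A return to $z$ would give a closed path in this tree labelled by a non-trivial element of $\F_r$, which is impossible.

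So $w_n^j$ has $O_{j,l}(1)$ fixed points on average, for every $j$. Hence the expected number of cycles of $w_n$ is $o(n)$. A permutation with $c$ cycles is within distance $c/n$ of an $n$-cycle. As in \cite[Section~2]{AST}, both $\Sigma(\mu_{w_n})$ and $\unif$ are therefore at distance $o(1)$ from the uniform measure on $n$-cycles.
\end{proof}

\end{document}
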